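# A Passivity-Based Obstruction to Global PID Regulation of Robot Manipulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the long-standing question of whether linear PID control can globally regulate a fully actuated rigid robot under the standard modeling assumptions. We first treat a single joint as a monotone static map in parallel with a dissipative branch, and find that the answer is positive. Then we prove that it is negative from two joints on. There is an open set of periodic $2\times2$ inertia matrices, containing trigonometric polynomials, for which every PID controller with nonsingular integral gain produces an exponentially growing solution. The same holds for every stabilizable linear time-invariant compensator with integral action, whatever its order. The proof separates the loop into a lossless block and a linear block. The regulator equations force the linear block to be short of passivity, and the lossless block can absorb this shortage forever.

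## I. INTRODUCTION

Bringing a robot to a prescribed configuration under an unknown constant load is a basic task in control. The usual solution is a proportional-integral-derivative (PID) law, which needs no model of the robot. Its stability has been studied for four decades [1], [2].

Takegaki and Arimoto [3] proved global stability of PD control with gravity compensation. For PID control, Arimoto and Miyazaki [4] proved local stability. Later work gave tuning rules [5] and semiglobal results, in which the gains depend on the size of the initial state [6], [7]. Global results were obtained by making the integrator nonlinear [8], [9], or by switching it on after a delay that depends on the initial state [10]. For second-order systems with constant inertia, linear PID control is globally stabilizing [11]. The remaining question is whether every robot satisfying the standard assumptions admits fixed linear gains that work globally. We know of no earlier proof or disproof.

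Passivity has been applied to other loops that contain integrators. In a study of Nash equilibrium seeking, Li and Pavel [12] split gradient play into passive blocks and traced its failure to converge to their losslessness. They restored convergence with parallel and feedback compensators. They also showed that the integrator may be replaced by any passive linear time-invariant (LTI) system that solves certain regulator equations. A PID law is itself an integrator with parallel compensators, so it resembles their compensated dynamics.

We prove three results.

- For one joint, linear PID control is globally exponentially stable when the integral gain is small (Theorem 3.1).
- An LTI compensator that solves the regulator equations delivers arbitrarily large power, relative to the squared velocity, along some slowly growing motion (Lemma 4.1).
- There are two-joint robots that can follow this motion and store the delivered energy in fast internal movement. On each of them, every such compensator has an exponentially growing solution (Theorem 6.1). Hence, for every $n\ge2$, some $n$-joint robot is globally regulated by no LTI controller (Corollary 6.1).

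The semiglobal results of [6], [7] therefore cannot be made global, even with full gain matrices or additional linear dynamics.

Two ideas are borrowed. Colgate and Hogan [13] destabilize a nonpassive linear system with a passive environment chosen for that system, whereas here one nonlinear robot serves for all compensators. Steering slow variables by selecting the itinerary of a fast hyperbolic motion goes back to Mather's acceleration mechanism; see [14]–[16]. Those works concern Hamiltonian systems, and we prove the version needed here directly. Geodesic flows on a torus with a capped hole were studied in [17].

Section II formulates the problem, and Section III treats one joint. Sections IV and V analyze the linear and the lossless block. Section VI combines them, and Section VII concludes.

*Notation:* We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the induced matrix norm. The rotation of $\mathbb R^2$ by $\omega$ is $\mathrm{Rot}(\omega)$. A dot denotes differentiation in time $t$, and a prime denotes differentiation in arc length $s$.

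## II. BACKGROUND

We collect some facts from hyperbolic geometry and then state the regulation problem.

### A. Mathematical Preliminaries

Let $\mathbb H$ be the hyperbolic plane of curvature $-1$. For a unit tangent vector $\theta$, let $\theta^\perp$ be its rotation by $\pi/2$. Let $\theta^+\in\partial\mathbb H$ be the forward endpoint of the geodesic that $\theta$ generates. The following facts are classical; see, e.g., [18].

**(H1)** Let $x(s,\phi)$ be a family of unit-speed curves with tangent $\theta$ and geodesic curvature $\kappa$. Write $\partial=\partial/\partial\phi$, and define $\alpha,\beta,\gamma$ by $\partial x=\alpha\theta+\beta\theta^\perp$ and $\nabla_\phi\theta=\gamma\theta^\perp$. Then
$$\alpha'=\kappa\beta,\qquad \beta'=\gamma-\kappa\alpha,\qquad \gamma'=\beta+\partial\kappa. \tag{2.1}$$

**(H2)** As $\phi$ varies, $\theta^+$ moves with angular velocity $\beta+\gamma$ as seen from the base point of $\theta$. The angles subtended by an arc of $\partial\mathbb H$ at two points a distance $d$ apart differ by a factor of at most $e^d$.

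**(H3)** There is a Schottky group $\Gamma$ of hyperbolic translations such that $\mathbb H/\Gamma$ is diffeomorphic to a torus with one point removed. Every $\Gamma$-orbit in the limit set $\mathcal L\subset\partial\mathbb H$ is dense in $\mathcal L$. The closed $j$-neighborhood $\mathcal K_j$ of the convex hull of $\mathcal L$ is convex, and compact modulo $\Gamma$. The axes of the elements of $\Gamma$ lie in $\mathcal K_0$.

### B. Regulation Problem

Consider the robot
$$M(q)\ddot q+C(q,\dot q)\dot q+g(q)=\tau,\qquad q\in\mathbb R^n, \tag{2.2}$$
where $C$ is formed from the Christoffel symbols of $M$. The term $g$ includes gravity and a constant load. We translate the set-point to $q=0$, which affects none of the arguments below.

**Assumption 2.1.** The matrix $M$ is symmetric, positive definite, of class $C^2$, and $2\pi$-periodic in each coordinate. The map $g$ is of class $C^1$, and it is bounded together with its derivative.

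This gives the properties on which the literature relies [1], [2]. Namely, $m_1I\preceq M\preceq m_2I$ with $m_1>0$, $\|C(q,\dot q)\|\le k_c|\dot q|$, and $\dot M-2C$ is skew-symmetric. In particular, the robot is lossless:
$$\dot E=\dot q^\top(\tau-g),\qquad E=\tfrac12\dot q^\top M(q)\dot q. \tag{2.3}$$

An LTI controller that uses position and velocity can be written as
$$\dot\xi=A\xi+Bq,\qquad u=-H\xi-K_pq,\qquad \tau=u-K_d\dot q. \tag{2.4}$$
A term $B_1\dot q$ in $\dot\xi$ is removed by the substitution $\xi\mapsto\xi-B_1q$. Viscous friction can be included in $K_d$. PID control is the case $A=0$, $B=I$, $H=K_i$. By (2.3) and Gronwall's inequality, all closed-loop solutions exist for all future time.

We say that (2.4) *globally regulates* (2.2) if, for every constant load, the closed loop has an equilibrium with $q=0$ that attracts all solutions.

**Assumption 2.2.** The pair $(A,B)$ is stabilizable, and some matrix $\Pi$ solves the regulator equations
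$$A\Pi=0,\qquad H\Pi=I. \tag{2.5}$$

These equations have the same form as those in [12]. For PID control they say that $K_i$ is nonsingular. Define
$$N(\lambda)=K_p+H(\lambda I-A)^{-1}B.$$

**Lemma 2.1.**

(i) A controller that globally regulates (2.2) satisfies Assumption 2.2.

(ii) Under Assumption 2.2, $N$ has a pole at the origin. If this pole is simple, its residue is nonsingular.

*Proof:* (i) An equilibrium with $q=0$ satisfies $A\xi=0$ and $H\xi=-g(0)$. Since the load is arbitrary, (2.5) is solvable. If $(A,B)$ is not stabilizable, some nonzero linear functional $\zeta$ of $\xi$ obeys $\dot\zeta=\lambda\zeta$ with $\operatorname{Re}\lambda\ge0$. Then the solutions cannot have a common limit.

(ii) The matrix $[\lambda I-A,\,-B]$ has full row rank at $\lambda=0$. Hence there are matrices $X,Q$, analytic near $0$, with $(\lambda I-A)X-BQ=-\Pi$. It follows that $(\lambda I-A)(\Pi+\lambda X)=\lambda BQ$, and therefore
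$$\lambda N(\lambda)Q(\lambda)=I+O(\lambda).$$
Both claims follow by letting $\lambda\to0$. $\square$

## III. PID CONTROL OF A SINGLE JOINT

Let $n=1$, and apply $\tau=-k_pq-k_d\dot q-k_iz$ with $\dot z=q$. Suppose that $k_p>\sup|dg/dq|$ and $k_d>0$. Put
$$w=k_iz+g(0),\qquad h(q)=k_pq+g(q)-g(0),\qquad \psi(w)=h^{-1}(-w).$$
The slope of $h$ lies between two positive constants. Write $q=\psi(w)+\eta$. The integrator $\dot w=k_iq$ is thus connected to the strictly decreasing map $\psi$ and to a parallel branch with output $\eta$.

**Theorem 3.1.** Let Assumption 2.1 hold with $n=1$, and fix $k_p,k_d$ as above. For all sufficiently small $k_i>0$, the equilibrium $(q,\dot q,w)=0$ is globally exponentially stable.

*Proof:* Let $v=\sqrt M\dot q$ and $f=h(q)+w$. Then $|f|$ is comparable to $|\eta|$, and $\sqrt M\dot v=-f-k_d\dot q$. For the parallel branch, take
$$S_1=\tfrac12v^2+\int_{\psi(w)}^q\big(h(a)+w\big)\,da+\epsilon vf.$$
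Differentiation gives
$$\dot S_1=-k_d\dot q^2+\eta\dot w+\epsilon\Big[-\frac{f(f+k_d\dot q)}{\sqrt M}+\sqrt M\,\frac{dh}{dq}\,\dot q^2+v\dot w\Big].$$
Put $Z^2=v^2+f^2$ and fix a small $\epsilon>0$. Then $S_1$ is comparable to $Z^2$, and
$$\dot S_1\le-b_1Z^2+b_2|\dot w|Z,$$
with positive constants independent of $k_i$.

For the integrator, take $S_2=-\int_0^w\psi(a)\,da$, which is comparable to $w^2$. We have $\dot S_2=-k_iq^2+\eta\dot w$. Consequently, for some $b_3$ independent of $k_i$,
$$\dot S_1+\dot S_2\le-b_1Z^2+b_3k_i|q|Z-k_iq^2.$$
This is negative definite when $k_i<4b_1/b_3^2$. Both $S_1+S_2$ and $Z^2+q^2$ are comparable to $q^2+\dot q^2+w^2$, which proves the theorem. $\square$

**Remark 3.1.** The proof works because a force applied to a single joint must accelerate it, so the parallel branch is strictly dissipative. With two joints, the Coriolis terms can balance the force. This raises two questions. Along which motions does the controller supply energy? Can a robot follow those motions indefinitely?

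## IV. PASSIVITY SHORTAGE OF LINEAR COMPENSATORS

From now on $n=2$, unless stated otherwise. This section answers the first question.

### A. Reference Design

For $a\in\mathbb C^2$ and $\lambda$ outside the spectrum of $A$, define
$$r=\operatorname{Re}(e^{\lambda t}a),\qquad \xi_r=\operatorname{Re}\big(e^{\lambda t}(\lambda I-A)^{-1}Ba\big),\qquad u_r=-\operatorname{Re}\big(e^{\lambda t}N(\lambda)a\big). \tag{4.1}$$
These signals satisfy the first two equations of (2.4) with $q=r$. The power delivered by $u_r$ is $P=u_r^\top\dot r$.

**Lemma 4.1.** Let Assumption 2.2 hold. For every $\Lambda>0$, there are $\lambda$ and $a$ with $\operatorname{Re}\lambda>0$, $|\lambda|\le1$ and $\dot r\not\equiv0$ such that
$$P(t)\ge\Lambda|\dot r(t)|^2\qquad\text{for all }t\in\mathbb R. \tag{4.2}$$

*Proof:* By Lemma 2.1, $\lambda^kN(\lambda)=N_*+O(\lambda)$ for some $k\ge1$ and some real matrix $N_*\ne0$.

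*Case 1: $a^\top N_*a<0$ for some real $a$.* Take $\lambda>0$. Then
$$\frac{P}{|\dot r|^2}=-\frac{a^\top N(\lambda)a}{\lambda|a|^2},$$
which tends to $+\infty$ as $\lambda\to0$.

*Case 2: $\det N_*>0$.* Write $N_*=\mathrm{Rot}(\omega_0)S$, where $S$ is symmetric positive definite and $\omega_0\in[0,2\pi)$. Take $a=(1,-i)^\top$, so that $\operatorname{Re}(\zeta a)=(\operatorname{Re}\zeta,\operatorname{Im}\zeta)^\top$ for $\zeta\in\mathbb C$. Let $\lambda=\epsilon e^{i\omega}$ with $|\omega|<\pi/2$, and put $z=\operatorname{Re}(\lambda^{-k}e^{\lambda t}a)$. Then
$$u_r=-N_*z+O(\epsilon|z|),\qquad \dot r=\epsilon^{k+1}\mathrm{Rot}\big((k+1)\omega\big)z.$$
Hence
$$P=\epsilon^{k+1}\Big[z^\top S\,\mathrm{Rot}\big((k+1)\omega-\omega_0+\pi\big)z+O(\epsilon|z|^2)\Big].$$
Since $k\ge1$, we can fix $\omega$ with $(k+1)\omega$ as close to $\omega_0-\pi$ as we wish. The quadratic form in the bracket is then positive definite. Thus $P\ge c\,\epsilon^{-k-1}|\dot r|^2$ for some $c>0$ and all small $\epsilon$.

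*Case 3: neither case applies.* The symmetric part of $N_*$ is positive semidefinite, and $\det N_*\le0$. For a $2\times2$ matrix, this forces $N_*$ to be symmetric of rank one, with an eigenvalue $c>0$. Lemma 2.1 then gives $k\ge2$. Put $\lambda=\epsilon\zeta$. As $\epsilon\to0$,
$$\det\Big[\epsilon^k\big(\epsilon^{-k-1}\lambda I+N(\lambda)\big)\Big]\longrightarrow\zeta\,(\zeta+c\,\zeta^{-k})$$
locally uniformly in $\zeta\neq0$. The limit vanishes at $\zeta=c^{1/(k+1)}e^{i\pi/(k+1)}$, which is nonreal and has positive real part. By Hurwitz's theorem, the determinant has a nearby zero for small $\epsilon$. For a corresponding null vector $a\neq0$, we obtain $u_r=\epsilon^{-k-1}\dot r$, and (4.2) follows. $\square$

**Example 4.1.** For scalar PID gains, uniform motion on a circle with angular velocity $\omega$ gives $P=k_i|r|^2=(k_i/\omega^2)|\dot r|^2$. The reference in Case 2 is then a slowly expanding version of this circle.

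### B. Storage Analysis

We next show that a robot that stays near $r$ must gain energy. Choose $F$ such that $A+BF$ is Hurwitz, and set
$$\sigma=\operatorname{Re}\lambda,\qquad R(t)=e^{\sigma t},\qquad v=\sqrt{2E},\qquad y=q-r-F(\xi-\xi_r).$$

**Lemma 4.2.** Let Assumptions 2.1 and 2.2 hold, and fix $\ell>0$. There are a reference (4.1), a positive function $E_r$, and constants $\delta,c_1,c_2>0$ with the following property for all sufficiently large $t_0$. If a solution satisfies
$$\xi(t_0)=\xi_r(t_0),\qquad E(t_0)=E_r(t_0),\qquad |y|\le\delta R\ \text{ on }[t_0,t_1],$$
then on $[t_0,t_1]$
$$v\ge c_1R,\qquad |q|+|\xi|\le c_2R,\qquad |\dot y-\dot q|\le\frac{v}{2\ell}. \tag{4.3}$$

*Proof:* Let $\rho=1+2\|K_d\|/m_1$. Each component $h$ of $\dot r$ solves $\ddot h-2\sigma\dot h+|\lambda|^2h=0$. By compactness of the unit disc of parameters $\lambda$ and of the unit circle of initial data, there is an absolute constant $c_0>0$ such that
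$$\int_{t-1}^th^2\ge c_0\big(h(t)^2+\dot h(t)^2\big).$$
Apply Lemma 4.1 with $\Lambda=16\ell^2e^\rho/c_0$, and define
$$E_r(t)=\int_{-\infty}^te^{-\rho(t-t')}P(t')\,dt'.$$
The function $(|\dot r|^2+|\ddot r|^2)/R^2$ is periodic or constant, and it never vanishes. Therefore, for some $c_1>0$,
$$E_r\ge16\ell^2\big(|\dot r|^2+|\ddot r|^2\big)\ge c_1^2R^2. \tag{4.4}$$

Below, $c$ denotes constants independent of $\delta\le1$ and $t_0$. Take $t_0$ so large that $|g|\le\delta R(t_0)$. The difference $\tilde\xi=\xi-\xi_r$ starts at zero and obeys $\dot{\tilde\xi}=(A+BF)\tilde\xi+By$. Hence
$$|\tilde\xi|+|\dot{\tilde\xi}|+|q-r|+|u-u_r|\le c\delta R. \tag{4.5}$$
This proves the second bound in (4.3).

Consider the shifted storage $\hat E=E-(q-r)^\top u_r$, which satisfies $|\hat E-E|\le c\delta R^2$. By (2.3),
$$\dot{\hat E}=P-\dot q^\top K_d\dot q+\dot q^\top(u-u_r-g)-(q-r)^\top\dot u_r.$$
Young's inequality and (4.5) bound the third term in absolute value by $E+c\delta^2R^2$. It follows that
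$$\dot{\hat E}\ge P-\rho\hat E-c\delta R^2.$$
Since $\dot E_r=P-\rho E_r$, comparison gives $E\ge E_r-c\delta R^2$. For small $\delta$, (4.4) yields $v^2\ge E_r$. Thus $v\ge c_1R$ and $|\dot r|\le v/(4\ell)$.

Finally, reduce $\delta$ so that $|F\dot{\tilde\xi}|\le c_1R/(4\ell)$. The last bound in (4.3) follows from $\dot y-\dot q=-\dot r-F\dot{\tilde\xi}$. $\square$

**Remark 4.1.** The last bound says that the point $q-y$, which the robot has to follow, moves much more slowly than the robot itself. It remains to make the robot turn toward this point without any further input.

## V. A STEERABLE LOSSLESS ROBOT

At high speed, solutions are close to geodesics of the metric $M$. We now design $M$ so that these geodesics can be directed through their initial velocity.

### A. Inertia Design

Fix a diffeomorphism from $\mathbb H/\Gamma$ onto the torus $\mathbb R^2/2\pi\mathbb Z^2$ with one point removed. It lifts to a local diffeomorphism $\Phi:\mathbb H\to\mathbb R^2$ satisfying
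$$\Phi(bx)=\Phi(x)+2\pi\chi(b),\qquad b\in\Gamma,$$
where $\chi:\Gamma\to\mathbb Z^2$ is a surjective homomorphism. By (H3), $\Phi$ is Lipschitz on each $\mathcal K_j$.

**Lemma 5.1.** There is $\ell\ge3$ with the following property. Let $x\in\mathcal K_1$, $\zeta\in\mathcal L$, and let $p\in\mathbb R^2$ be a unit vector. Then some $\zeta'\in\mathcal L$, within angle $1/16$ of $\zeta$ as seen from $x$, has these properties. Every unit-speed ray $\varrho$ that starts within distance $1$ of $x$ and tends to $\zeta'$ satisfies $\varrho(\ell)\in\mathcal K_{1/4}$, and
$$p^\top\big(\Phi(x_1)-\Phi(x_0)\big)\ge3 \tag{5.1}$$
whenever $\operatorname{dist}(x_0,x)\le1$ and $\operatorname{dist}(x_1,\varrho(\ell))\le1$.

*Proof:* By equivariance, we may assume that $x$ lies in a fixed compact set. Choose four elements $b\in\Gamma$ whose images $\chi(b)$ are $(\pm1,0)$ and $(0,\pm1)$.

For each such $b$, the attracting fixed points of its conjugates are dense in $\mathcal L$. Select finitely many of them that are $1/16$-dense in $\mathcal L$ as seen from every point of the compact set. Given $p$, pick $b$ with $p^\top\chi(b)\ge1/\sqrt2$. Then pick one of its selected points $\zeta'$ within angle $1/16$ of $\zeta$.

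The ray $\varrho$ converges to the axis of the corresponding conjugate of $b$, uniformly over all these choices. Along the axis, $\Phi$ advances by $2\pi\chi(b)$ per translation length $\ell_b$. Therefore
$$\Phi(x_1)-\Phi(x_0)=\frac{2\pi\ell}{\ell_b}\chi(b)+O(1),$$
with an error bounded independently of $\ell$. Both claims hold once $\ell$ is large. $\square$

Fix this $\ell$. The hyperbolic metric on $\mathcal K_{\ell+3}/\Gamma$ is carried to a compact subset of the torus. Extend it by a partition of unity to a smooth metric $M_0$ on the whole torus. Then $\Phi$ is a local isometry from $\mathcal K_{\ell+3}$ to $(\mathbb R^2,M_0)$.

By continuous dependence, we can fix $\varepsilon_0\le1/10$ such that the following holds.

**(G)** Let a unit-speed curve in $\mathbb H$ have length $\ell$ and $|\kappa|\le\varepsilon_0$. Let $\varrho$ be the ray with the same initial vector. Then the curve ends within distance $1/8$ of $\varrho(\ell)$.  Moreover, as seen from its end, its final vector points within angle $1/16$ of $\varrho(\infty)$.

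For a unit vector $\theta$ based in $\mathcal K_{\ell+3}$, put $T=d\Phi(\theta)$ and $T^\perp=d\Phi(\theta^\perp)$. Given an inertia matrix $M$, let $\Xi$ be the difference between the Levi-Civita connections of $M$ and $M_0$. Define
$$\mu(\theta)=(T^\top MT)^{1/2},\qquad \kappa_0(\theta)=-\langle\Xi(T,T),T^\perp\rangle_{M_0}.$$
Let $\mathcal M$ be the set of inertia matrices in Assumption 2.1 for which $\mu<2$, and $\kappa_0$ and its differential are everywhere smaller than $\varepsilon_0/2$. This set contains $M_0$ and is open in the $C^2$ topology. It does not depend on $g$ or on the controller.

### B. Expansion Analysis

Let $M\in\mathcal M$, and lift a solution through $\Phi$. While the lift lies in $\mathcal K_{\ell+3}$ and $v>0$, parametrize it by hyperbolic arc length, so that $\dot q=(v/\mu)T$. Its state consists of the unit tangent vector $\theta$ and
$$w=(t,\ \ln v,\ \xi/R(t)).$$

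With $f=u-g-(v/\mu)K_dT$, equation (2.2) says that the covariant acceleration for $M$ equals $M^{-1}f$. Taking the normal component with respect to $M_0$, and using (2.3) and (2.4), we obtain
$$\begin{aligned}
\kappa&=\kappa_0+\frac{\mu^2}{v^2}\langle M^{-1}f,T^\perp\rangle_{M_0},& t'&=\frac\mu v,\\
(\ln v)'&=\frac{f^\top T}{v^2},&(\xi/R)'&=\frac\mu v\,\frac{(A-\sigma I)\xi+Bq}{R}.
\end{aligned} \tag{5.2}$$

For a family of solutions, use the notation of (H1) and put $U=\beta+\gamma$ and $W=\beta-\gamma$. Given $\nu\in(0,1]$, call a variation *admissible* if
$$U>0,\qquad |\alpha|\le U,\qquad |W|\le U,\qquad |\partial w|\le\nu U. \tag{5.3}$$

**Lemma 5.2.** Fix $\nu\in(0,1]$. Consider solutions lifted to $\mathcal K_{\ell+3}$ that satisfy the first two bounds in (4.3). If $t$ is sufficiently large, then $|\kappa|\le\varepsilon_0$. Moreover, admissible variations remain admissible and satisfy $U'\ge U/2$.

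*Proof:* Regard (5.2) as a system in $(\theta,w)$. The quantities $T$, $T^\perp$, $\mu$, $1/\mu$, $M^{-1}$, $g$ and $d\Phi$ are bounded, and so are their first derivatives. The signal $u$ and its first derivatives are $O(R)$, while $v\ge c_1R$. Hence $\kappa-\kappa_0$, $w'$ and their first derivatives are $O(1/R)$.

For large $t$, this gives $|\kappa|\le\varepsilon_0$, as well as
$$|\partial\kappa|\le\varepsilon_0Z,\qquad |\partial w'|\le\varepsilon_0\nu Z,\qquad Z=|\alpha|+|\beta|+|\gamma|+|\partial w|.$$
Under (5.3), we have $|\beta|,|\gamma|\le U$ and $Z\le4U$. By (2.1),
$$U'=U-\kappa\alpha+\partial\kappa,\qquad W'=-W-\kappa\alpha-\partial\kappa,\qquad \alpha'=\kappa\beta.$$
Since $\varepsilon_0\le1/10$, it follows that
$$U'\ge\frac U2,\qquad |W'+W|\le\frac U2,\qquad |\alpha'|\le\frac U{10},\qquad |\partial w'|\le\frac{2\nu U}5.$$
Thus each of $U-|\alpha|$, $U-|W|$ and $\nu U-|\partial w|$ is strictly increasing wherever it vanishes. $\square$

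**Remark 5.1.** Suppose an admissible curve of states is parametrized so that $U=1$. Its base point then moves with speed at most $\sqrt2$. By (H2), as the parameter ranges within $1/8$ of a given value, $\theta^+$ sweeps all points within angle $1/16$ of the given endpoint, as seen from the given base point.

## VI. FAILURE OF GLOBAL REGULATION

We now connect the two blocks.

### A. Divergence Analysis

**Theorem 6.1.** Let $M\in\mathcal M$, let $g$ satisfy Assumption 2.1, and let (2.4) satisfy Assumption 2.2. Then there are $c,\sigma>0$ and a closed-loop solution with
$$|\dot q(t)|\ge c\,e^{\sigma t}\qquad\text{for all }t\ge0.$$

*Proof:* We shrink an interval of initial directions repeatedly, so that the surviving solutions keep $|y|\le\delta R$.

*Step 1: Constants.* Apply Lemma 4.2 with the length $\ell$ of Lemma 5.1. Choose $D\ge1$ such that $D-1$ bounds the Euclidean length of the image under $\Phi$ of every curve of length $\ell$ in $\mathcal K_{\ell+3}$.

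View $y$ as a function of $(\theta,w)$. Under (4.3), its derivative in $\theta$ is $O(1)$ and its derivative in $w$ is $O(R)$. Hence, for a constant $c_3$ independent of $\nu$ and $t_0$, admissible variations satisfy
$$|\partial y|\le c_3(1+\nu R)U. \tag{6.1}$$
Set $\nu=\min\{1,\delta/(4c_3D)\}$. Take $t_0$ large enough for Lemmas 4.2 and 5.2, and such that $\nu R(t_0)\ge1$ and $\delta R(t_0)\ge10D^2$.

*Step 2: The induction hypothesis.* Call an admissible curve of states *standard* if it is parametrized by $[-1/4,1/4]$ with $U=1$, and its central vector is based in $\mathcal K_1$ and has its endpoint in $\mathcal L$. We construct nested compact intervals $I_k$ of initial directions with the following properties.

(a) Each solution from $I_k$ satisfies $|y|\le\delta R$ for $0\le s\le k\ell$, and $|y|\le\frac12\delta R+D$ at $s=k\ell$.

(b) The states at $s=k\ell$ form a standard curve, after reparametrization.

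Since $\chi$ is surjective, there is a base point in $\mathcal K_0$ whose image under $\Phi$ is within $\sqrt2\pi$ of $r(t_0)$. Start there at time $t_0$, with $\xi=\xi_r(t_0)$ and $E=E_r(t_0)$. Let $I_0$ consist of the directions within angle $1/4$ of a direction pointing to $\mathcal L$. For this family, $\alpha=\beta=0$, $\gamma=1$ and $\partial w=0$. Thus (a) and (b) hold for $k=0$.

*Step 3: Continuing the solutions.* Suppose $I_k$ is given, and follow its solutions for a further length $\ell$. They start in $\mathcal K_2$, so they stay in $\mathcal K_{\ell+2}$.

As long as $|y|\le\delta R$, the bounds (4.3) hold. Since $v\,dt=\mu\,ds\le2\,ds$, the point $q-y$ moves by at most $1$ during this stage. Hence $y$ changes by at most $D$, and
$$|y|\le\tfrac12\delta R+2D<\delta R.$$
By continuity, these bounds hold throughout the stage. Lemma 5.2 shows that the final curve is admissible and that $U$ has grown by a factor of at least $e^{\ell/2}>3$.

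*Step 4: Selecting a subinterval.* Let $x$, $\zeta$ and $y_c$ be the base point, the endpoint and the value of $y$ at the center of the curve at $s=k\ell$. Apply Lemma 5.1 with $p=-y_c/|y_c|$, or with any $p$ if $y_c=0$. This gives $\zeta'\in\mathcal L$.

By Remark 5.1, a vector with parameter in $[-1/8,1/8]$ points to $\zeta'$. Let $\varrho$ be its ray, and let $\theta_1$ be the final vector of its solution. By (G), $\theta_1$ is based within $1/8$ of $\varrho(\ell)$ and points within angle $1/16$ of $\zeta'$.

Reparametrize the final curve so that $U=1$. It extends by at least $3/8$ on each side of $\theta_1$. By Remark 5.1, it contains a vector $\theta_2$, at parameter distance at most $1/8$ from $\theta_1$, with $\theta_2^+=\zeta'$. Let $I_{k+1}$ correspond to the piece of radius $1/4$ about $\theta_2$.

The base point of $\theta_2$ is within $(1+\sqrt2)/8$ of $\varrho(\ell)\in\mathcal K_{1/4}$, so (b) holds. All base points of the piece are within $(1+3\sqrt2)/8<1$ of $\varrho(\ell)$. Thus (5.1) applies to every solution from $I_{k+1}$. Its increment $\Delta y$ over the stage satisfies
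$$p^\top\Delta y\ge2,\qquad |\Delta y|\le D. \tag{6.2}$$

*Step 5: Preserving the error bound.* Fix a solution from $I_{k+1}$, and let $y$ and $R$ denote its values at $s=k\ell$. If $|y|\le\frac12\delta R$, then (a) follows from (6.2), because $R$ increases in time.

Suppose instead that $|y|>\frac12\delta R$. Along a standard curve, time varies by at most $\nu/2$, so $R$ varies by a factor smaller than $2$. Integrating (6.1) gives
$$|y-y_c|\le c_3\nu R\le\frac{\delta R}{4D}.$$
In particular, $y_c\ne0$, and
$$\Big|\frac{y}{|y|}+p\Big|\le\frac{2|y-y_c|}{|y|}\le\frac1D.$$
By (6.2), $y^\top\Delta y\le-|y|$. Since $|y|\ge5D^2$,
$$|y+\Delta y|^2\le|y|^2-2|y|+D^2\le|y|^2.$$
Thus (a) holds for $k+1$ in this case too.

*Step 6: The limiting solution.* Choose a direction in $\bigcap_kI_k$. Its solution satisfies $|y|\le\delta R$ at every arc length. A solution cannot travel an infinite length in finite time, so this bound holds for all $t\ge t_0$. Lemma 4.2 gives $v\ge c_1e^{\sigma t}$. Shifting time finishes the proof. $\square$

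**Corollary 6.1.** For every $n\ge2$, there is an $n$-joint robot satisfying Assumption 2.1 that no finite-dimensional LTI controller globally regulates. It can be chosen without gravity and with an inertia matrix whose entries are trigonometric polynomials.

*Proof:* Trigonometric polynomials are dense in the $C^2$ topology, so $\mathcal M$ contains such a matrix $M$. For $n=2$, combine Lemma 2.1(i) with Theorem 6.1.

For $n>2$, use the inertia matrix $\operatorname{diag}(M(q_1,q_2),I_{n-2})$, and consider loads on the first two joints only. The controller and the remaining joints together form an LTI controller for the first two joints. If the original controller were globally regulating, this one would be too, which is impossible. $\square$

**Remark 6.1.** The examples have a mechanical interpretation. By Nash's embedding theorem [19], $M_0=\sum_j\nabla f_j\nabla f_j^\top$ for finitely many smooth periodic functions $f_j$. Approximating these functions in $C^3$ by trigonometric polynomials gives a matrix in $\mathcal M$. It is the inertia of unit masses on sliders whose positions are trigonometric polynomials of the two shaft angles.

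### B. Connection to Other Controllers

*PID and its linear variants:* Theorem 6.1 covers all matrices $K_p$ and $K_d$ and all nonsingular $K_i$, with no symmetry or sign condition. Corollary 6.1 also covers filtered derivatives, lead–lag and notch filters, multiple integrators, and the PI$^2$D regulator of [6]. Because $g$ is arbitrary in Theorem 6.1, exact gravity compensation does not remove the diverging solution.

*Parallel and feedback compensation:* In [12], the integrator acts on a static monotone map, and passive linear compensation gives global convergence. A robot is instead lossless with respect to velocity. The transfer function from velocity to $-u$ is $N(\lambda)/\lambda$, and the regulator equations give it a pole of order at least two at the origin. Lemma 4.1 quantifies the resulting shortage of passivity for every linear compensator that retains integral action.

*Semiglobal and nonlinear designs:* The diverging solution starts at an amplitude that depends on the gains, in agreement with [6], [7]. The controllers of [8]–[10] are not of the form (2.4). Corollary 6.1 shows that some departure from that form is necessary.

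## VII. CONCLUSION

We determined whether linear PID control achieves global regulation under the standard assumptions on rigid robots. It does for one joint, and it can fail for all gains as soon as there are two. The failure persists under small changes of the inertia matrix and extends to LTI controllers of every order. Its cause is that integral action supplies energy along slow motions, which a lossless robot can follow while storing that energy in fast movement.

The result concerns the standard model class. We do not claim that $\mathcal M$ contains the inertia matrix of a serial chain, or that the diverging initial states have positive measure. Global regulation of particular serial arms, and regulation from almost every initial state, are not decided here.
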